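\documentclass[reqno, 11pt, a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[text={33pc,605pt},centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\me}{\mathrm e}
\newcommand{\ind}{\mathbf 1}

\begin{document}

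\title[Optimal Heat Kernel Bounds for Symmetric Diffusions]{Optimal Gaussian Upper Bounds for Symmetric Diffusions in a Degenerate Ergodic Environment}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove a quenched Gaussian upper bound, in the intrinsic metric, for the heat kernel of a divergence form diffusion on $\bbR^d$, $d\geq2$, with stationary ergodic coefficients. We assume $q$ moments of the inverse of the smallest eigenvalue and $r$ moments of the speed measure, where $\frac1q+\frac1r<\frac2d$. No moment of the largest eigenvalue is needed, the coefficients may be discontinuous, and the bound has no Euclidean prefactor. The condition on $q$ and $r$ is sharp. We also determine the optimal constant in the exponent: it equals $\frac14$ up to an explicit threshold and then decreases to zero.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the heat kernel of the operator
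\begin{equation}\label{eq:generator}
\cL^\om u(x)=\frac1{\theta^\om(x)}\nabla\cdot\big(a^\om(x)\nabla u(x)\big),\qquad x\in\bbR^d,\quad d\geq2.
\end{equation}
The environment $\om$ is drawn from a probability space $(\Omega,\mathcal G,\bbP)$ on which $\bbR^d$ acts by shifts $\tau_x$. A random variable $g$ is identified with the field $g^\om(x):=g(\tau_x\om)$. The coefficient $a$ is a random symmetric matrix, and the speed measure $\theta$ is a positive random variable.

\begin{assumption}\label{ass}
The action $(x,\om)\mapsto\tau_x\om$ is jointly measurable, preserves $\bbP$ and is ergodic. There are positive random variables $\lambda,\Lambda$ such that, $\bbP$-a.s.,
\[
\lambda^\om(x)|\xi|^2\leq\xi\cdot a^\om(x)\xi\leq\Lambda^\om(x)|\xi|^2\qquad\text{for all }x,\xi\in\bbR^d,
\]
and $\Lambda^\om$, $1/\lambda^\om$, $\theta^\om$, $1/\theta^\om$ belong to $L^\infty_{\mathrm{loc}}(\bbR^d)$.
\end{assumption}

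The closure of the form $\int\nabla u\cdot a^\om\nabla v\,dx$, $u,v\in C_0^\infty(\bbR^d)$, in $L^2(\theta^\om dx)$ defines the minimal diffusion associated with \eqref{eq:generator}. We do not assume that it is conservative. Let $p^\om_\theta(t,x,y)$ be its transition density with respect to $\theta^\om dx$. Call a locally Lipschitz function $\phi$ \emph{admissible} if $\nabla\phi\cdot a^\om\nabla\phi\leq\theta^\om$ almost everywhere. The intrinsic metric is
\[
d^\om_\theta(x,y):=\sup\{\phi(y)-\phi(x):\phi\text{ admissible}\}.
\]

Under moment conditions, Chiarini and Deuschel proved an invariance principle \cite{CD16} and a local limit theorem \cite{CD15} for this model. The closest predecessor of our work is Taylor's off-diagonal estimate \cite[Theorem~1.3]{Tay21}. It states that if $a^\om$ and $\theta^\om$ are continuous and
\begin{equation}\label{eq:taylor moments}
\bbE[\theta^r]+\bbE[\lambda^{-q}]+\bbE[\Lambda^{p_0}\theta^{1-p_0}]<\infty,\qquad
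\frac1r+\frac1q+\frac1{p_0-1}\frac{r-1}r<\frac2d,
\end{equation}
for some $p_0,q,r\in(1,\infty]$, then for all large $t$ and all $y$,
\begin{equation}\label{eq:taylor}
p_\theta^\om(t,x,y)\leq c\,t^{-d/2}\Big(1+\frac{|x-y|}{\sqrt t}\Big)^\gamma\exp\Big(-\frac{d_\theta^\om(x,y)^2}{8t}\Big).
\end{equation}
This is a continuum counterpart of the bounds of Andres, Deuschel and Slowik \cite{ADS16,ADS19} for the random conductance model (RCM). As explained in \cite[Remark~3.3]{ADS19}, the polynomial factor makes such bounds ineffective when $d_\theta^\om(x,y)<\sqrt t\ll|x-y|$.

For the RCM with $\theta\equiv1$, Bella and Sch\"affner \cite{BS22} obtained parabolic regularity and a local limit theorem from $p$ positive and $q$ negative moments, where $\frac1p+\frac1q<\frac2{d-1}$ and $q>\frac d2$. These conditions are essentially necessary for local boundedness estimates on general solutions. On-diagonal bounds also follow from the anchored Nash inequalities of Mourrat and Otto \cite{MO16}, for bounded conductances, and of Andres, Chen, Slowik and Yin \cite{ACSY26}, under $\frac1p+\frac1q<\frac2d$.

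All of these results require moments of the upper ellipticity bound. Our main theorem requires none, and it also removes the prefactor and the continuity assumption from \eqref{eq:taylor}. For $q,r\in(1,\infty]$ put
\begin{equation}\label{eq:sigma}
\sigma:=\frac{\frac d{2q}+\frac{d-2}{2r}}{1-\frac1r},\qquad
\kappa_*:=\begin{cases}\frac14&\text{if }\sigma\leq\frac12,\\ \sigma(1-\sigma)&\text{if }\frac12<\sigma<1,\\ 0&\text{if }\sigma\geq1.\end{cases}
\end{equation}
Note that $\sigma<1$ if and only if $\frac1q+\frac1r<\frac2d$. Our moment condition is
\begin{equation}\label{eq:moments}
\lambda^{-1}\in L^q(\bbP),\qquad\theta\in L^r(\bbP).
\end{equation}

\begin{theorem}\label{thm:main}
Suppose that Assumption~\ref{ass} and \eqref{eq:moments} hold for some $q,r\in(1,\infty]$ with $\frac1q+\frac1r<\frac2d$, and let $0<\kappa<\kappa_*$. There is a constant $c_1$, depending only on $d,q,r,\kappa$, $\bbE[\theta]$ and the norms in \eqref{eq:moments}, with the following property. For $\bbP$-a.e.~$\om$ and every $x\in\bbR^d$ there exists $N_1^\om(x)<\infty$ such that, for all $t\geq N_1^\om(x)$ and $y\in\bbR^d$,
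\begin{equation}\label{eq:main}
p_\theta^\om(t,x,y)\leq c_1\,t^{-d/2}\exp\Big(-\kappa\,\frac{d_\theta^\om(x,y)^2}t\Big).
\end{equation}
\end{theorem}

\begin{remark}
\begin{enumerate}[(i)]
\item For $\theta\equiv1$ the only moment condition is $\bbE[\lambda^{-q}]<\infty$ for some $q>\frac d2$. In this case $\kappa_*=\frac14$ if $q\geq d$, and $\kappa_*=\frac d{2q}(1-\frac d{2q})$ otherwise.
\item The proof also gives $\bbE[\theta\,\sup_yp_\theta^\om(t,0,y)]\leq c\,t^{-d/2}$ for all $t>0$; see Remark~\ref{rem:annealed}.
\end{enumerate}
\end{remark}

The arguments of \cite{ADS19,Tay21} control the environment by its averages over Euclidean balls. This calls for Euclidean cut-off functions, and hence for moments of $\Lambda$. We instead average the environment \emph{against the heat kernel itself}. Such averages control the Sobolev constant on the level sets of the heat kernel, which is all that De Giorgi's iteration needs. They are in turn controlled by the ergodic theorem for the environment seen from the particle, a classical tool in homogenization \cite{PV81}. Together with Davies' method \cite{Dav87}, this gives \eqref{eq:main} for some $\kappa>0$. To reach $\kappa_*$ we exchange the two endpoints by mass transport and sum the resulting errors over all scales.

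Our second result shows that neither the range of $(q,r)$ nor the value of $\kappa_*$ can be improved.

\begin{theorem}\label{thm:sharp}
For all $d\geq2$ and $q,r\in(1,\infty]$ there is an environment satisfying Assumption~\ref{ass} and \eqref{eq:moments} such that, for $\bbP$-a.e.~$\om$, every $\kappa>\kappa_*$ and every $N\geq1$,
\[
\sup_{t\geq N}\,\sup_{y\in\bbR^d}\ t^{d/2}\,p_\theta^\om(t,0,y)\exp\Big(\kappa\,\frac{d_\theta^\om(0,y)^2}t\Big)=\infty.
\]
\end{theorem}

We make no claim about the endpoint $\kappa=\kappa_*$. Since $\kappa_*<\frac18$ when $\sigma$ is close to $1$, Theorem~\ref{thm:main} alone does not always imply \eqref{eq:taylor}. Our last result does. It shows that if the prefactor is retained, then every $\kappa<\frac14$ is available under the Bella--Sch\"affner condition.

\begin{theorem}\label{thm:prefactor}
Let the environment be as in Theorem~\ref{thm:main}. Suppose also that $\Lambda\in L^p(\bbP)$ for some $p\in(1,\infty]$ with $\frac1p+\frac1q<\frac2{d-1}$, and that $\bbE[\theta^{-\eps}]<\infty$ for some $\eps>0$. For each $\kappa\in(0,\frac14)$ there are non-random $c_2,\gamma$ such that the following holds. For $\bbP$-a.e.~$\om$ and every $x\in\bbR^d$ there exists $N_2^\om(x)<\infty$ such that, for all $t\geq N_2^\om(x)$ and $y\in\bbR^d$,
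\[
p_\theta^\om(t,x,y)\leq c_2\,t^{-d/2}\Big(1+\frac{|x-y|}{\sqrt t}\Big)^\gamma\exp\Big(-\kappa\,\frac{d_\theta^\om(x,y)^2}t\Big).
\]
\end{theorem}

\begin{remark}
\begin{enumerate}[(i)]
\item These hypotheses follow from \eqref{eq:taylor moments}, in which one may take $p_0<\infty$. Indeed, H\"older's inequality gives $\Lambda\in L^p(\bbP)$ for $\frac1p=\frac1r+\frac1{p_0}\frac{r-1}r$, so that even $\frac1p+\frac1q<\frac2d$. Moreover $\theta^{1-p_0}\leq(\Lambda^{p_0}\theta^{1-p_0})\lambda^{-p_0}$ has a finite moment of some positive order.
\item In \cite{Tay21} the intrinsic metric is defined with $C^1$ test functions. That metric is at most $d^\om_\theta$, so our upper bounds hold for it too.
\end{enumerate}
\end{remark}

\noindent\textbf{Notation and Structure of the Paper.} We usually omit $\om$ and write $p_t(x,y)$ for the heat kernel and $P_t$ for the semigroup. We set $\mu(dx):=\theta(x)\,dx$, $\Gamma(u,v):=\theta^{-1}\nabla u\cdot a\nabla v$, $\Gamma(u):=\Gamma(u,u)$ and $\cE(u):=\int\Gamma(u)\,d\mu$. The domain of the form is $\cF$. The norm of $L^m(\mu)$ is $\|\cdot\|_m$, whereas $\|\cdot\|_{L^m}$ refers to Lebesgue or surface measure. Balls $B(x,R)$ are Euclidean. The letter $c$ denotes non-random constants, which may change from line to line.

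Section~\ref{sec:det} contains estimates for a fixed environment. Theorems~\ref{thm:main}, \ref{thm:sharp} and \ref{thm:prefactor} are proven in Sections~\ref{sec:upper}, \ref{sec:sharp} and \ref{sec:prefactor} respectively.

\section{Deterministic Heat Kernel Bounds}\label{sec:det}

In this section we fix an environment with the ellipticity and local boundedness properties of Assumption~\ref{ass}, and \emph{finite} $q,r>1$ with $\frac1q+\frac1r<\frac2d$. Thus $\sigma\in(0,1)$. The constants $c$ do not depend on the environment, which enters only through
\begin{equation}\label{eq:A}
F:=\frac{1+\theta^r+\lambda^{-q}}\theta,\qquad h_s:=(1+P_sF)^\sigma,\qquad A_t(x):=\frac1t\int_0^th_s(x)\,ds.
\end{equation}
We will often use that $A_s\leq(t/s)A_t$ for $s\leq t$. The estimates below are trivial when $A_t(x)=\infty$, so we assume in their proofs that it is finite.

\subsection{Properties of the Heat Kernel and the Intrinsic Metric}
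On each ball, $a$ is uniformly elliptic and $\theta$ is bounded above and below. Hence the parabolic Harnack inequality and H\"older estimate hold locally, with constants depending on the ball and the environment \cite{Stu96}. In particular $p_t(x,y)$ is continuous, symmetric and strictly positive. Furthermore, for each $x$ there are $C_x,\delta_x>0$ such that for all $y$,
\begin{align}
p_s(x,y)&\leq C_x\,s^{-d/2}\,P_{2s}\ind_{B(x,\sqrt s)}(y),&&s\leq1,\label{eq:local1}\\
p_t(x,y)&\leq p_t(x',y)+p_{t+1}(x',y),&&t\geq2,\ |x-x'|<\delta_x.\label{eq:local2}
\end{align}
For \eqref{eq:local1}, integrate the Harnack inequality $p_s(x,y)\leq Cp_{2s}(z,y)$ over $z\in B(x,\sqrt s)$. For \eqref{eq:local2}, the H\"older estimate followed by the Harnack inequality gives $|p_t(x,y)-p_t(x',y)|\leq C|x-x'|^\alpha p_{t+1}(x',y)$. The values of $C_x$ and $\delta_x$ will not affect our constants.

By \eqref{eq:local1}, $p_s(x,\cdot)\in L^1(\mu)\cap L^\infty(\mu)$, so $s\mapsto p_s(x,\cdot)$ is a smooth curve in $\cF$. Note also that $\cF$ is stable under multiplication by bounded, locally Lipschitz functions $\eta$ with bounded $\Gamma(\eta)$. Compact support is not needed for this, which matters because intrinsic balls may be unbounded.

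\begin{lemma}\label{lem:metric}
For each $x$, the function $d_\theta(x,\cdot)$ is admissible. Moreover
\begin{equation}\label{eq:metric}
d_\theta(x,y)=\lim_{k\to\infty}\sup_\phi\Big\{\phi(y)-\phi(x)-k\int_{B(0,k)}(\Gamma(\phi)-1)_+^d\,dz\Big\},
\end{equation}
where $\phi$ runs over the polynomials with rational coefficients.
\end{lemma}
\begin{proof}
The admissible functions vanishing at $x$ are locally equi-Lipschitz. They are stable under maxima and, by convexity of the constraint, under locally uniform limits. Their supremum $d_\theta(x,\cdot)$ is therefore admissible.

The suprema in \eqref{eq:metric} decrease in $k$. They are at least $d_\theta(x,y)$ because polynomials are dense in $W^{1,2d}(B(0,k))$. Conversely, let $\phi_k$ be almost maximisers, translated so that $\phi_k(x)=0$. Fix a ball $B$ containing $x,y$ and put $I_k:=\int_B(\Gamma(\phi_k)-1)_+^d\,dz$. Morrey's inequality gives $kI_k\leq1+C(1+I_k)^{1/(2d)}$, so $I_k\to0$. Hence a subsequence of $(\phi_k)$ converges locally uniformly and weakly in $W^{1,2d}_{\mathrm{loc}}$. The limit is admissible by convexity, which proves \eqref{eq:metric}.
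\end{proof}

\subsection{Maximal Inequality}
We will use two standard iteration devices. The first is De Giorgi's, and the second is a form of Coulhon's extrapolation argument \cite{Cou90}.

\begin{lemma}\label{lem:iteration}
\begin{enumerate}[(i)]
\item Let $C>1$, $\delta>0$ and $0\leq Y_{k+1}\leq MC^kY_k^{1+\delta}$. If $MY_0^\delta\leq C^{-1/\delta}$, then $Y_k\to0$.
\item Let $\vartheta\in(0,1)$, $\gamma\geq0$, and let $X:(0,t]\to[0,\infty)$ grow at most polynomially in $1/s$ as $s\to0$. If $X(s)\leq M(t/s)^\gamma X(s/4)^\vartheta$ for all $s\leq t$, then $X(t)\leq c(\gamma,\vartheta)M^{1/(1-\vartheta)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), induction gives $Y_k\leq C^{-k/\delta}Y_0$. In (ii), let $k\to\infty$ in the inequality $X(t)\leq X(4^{-k}t)^{\vartheta^k}\prod_{j<k}(4^{j\gamma}M)^{\vartheta^j}$.
\end{proof}

Put $\nu:=\frac2d(1-\sigma)\in(0,1)$ and $q_0:=\frac{2q}{q+1}\in(1,2)$. The Sobolev conjugate $q_0^*$ of $q_0$ satisfies $\frac2{q_0^*}=1+\frac1q-\frac2d=(1-\nu)(1-\frac1r)$.

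\begin{lemma}[Faber--Krahn Inequality]\label{lem:FK}
Let $w\in\cF$ vanish outside a set $S$ with $\pi(S):=\int_SF\,d\mu<\infty$. Then
\[
\|w\|_2^2\leq c\,\mu(S)^\nu\,\pi(S)^{2\sigma/d}\,\cE(w).
\]
\end{lemma}
\begin{proof}
The Lebesgue measure of $S$ is at most $\pi(S)$, so Sobolev's inequality applies to $w$. With H\"older's inequality it gives
\[
\|w\|_{L^{q_0^*}}^2\leq c\,\|\nabla w\|_{L^{q_0}}^2\leq c\,\pi(S)^{1/q}\cE(w).
\]
Writing $\theta=\theta^\nu\theta^{1-\nu}$ and using $\frac2{q_0^*}+\nu+\frac{1-\nu}r=1$, we also have
\[
\|w\|_2^2\leq\|w\|_{L^{q_0^*}}^2\,\mu(S)^\nu\,\pi(S)^{(1-\nu)/r}.
\]
Finally, $\frac1q+\frac{1-\nu}r=\frac2d-\nu=\frac{2\sigma}d$.
\end{proof}

The passage from a Faber--Krahn inequality to a maximal inequality is classical, cf.~\cite[Chapter~15]{Gri09}. The additional observation here is \eqref{eq:level set}.

\begin{proposition}\label{prop:maximal}
Let $x,y\in\bbR^d$, $t>0$ and $V:=\{z:d_\theta(y,z)<\sqrt t\}$. Then
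\[
p_t(x,y)^{2-\sigma}\leq c\,A_t(x)\,t^{-d/2}\Big(\sup_{t/4\leq s\leq t}\int_Vp_s(x,\cdot)^2\,d\mu\Big)^{1-\sigma}.
\]
\end{proposition}
\begin{proof}
Write $u_s:=p_s(x,\cdot)$ and fix $\ell>0$. For $k\geq0$ set
\begin{gather*}
\ell_k:=(2-2^{-k})\ell,\qquad t_k:=\tfrac t2(1-2^{-k-1}),\qquad V_k:=\big\{d_\theta(y,\cdot)<\tfrac12(1+2^{-k})\sqrt t\big\},\\
U_k:=\int_{t_k}^t\int_{V_k}(u_s-\ell_k)_+^2\,d\mu\,ds.
\end{gather*}
By Lemma~\ref{lem:metric} there is a Lipschitz function $\eta_k$ of $d_\theta(y,\cdot)$ with $\ind_{V_{k+1}}\leq\eta_k\leq\ind_{V_k}$ and $\Gamma(\eta_k)\leq c\,4^k/t$. Let $w_{k,s}:=\eta_k(u_s-\ell_k)_+$. Testing the heat equation with $\eta_kw_{k,s}\in\cF$ gives
\[
\frac12\frac d{ds}\|w_{k,s}\|_2^2+\cE(w_{k,s})=\int(u_s-\ell_k)_+^2\,\Gamma(\eta_k)\,d\mu.
\]
Multiplying by a piecewise linear cut-off in time and integrating, we obtain
\begin{equation}\label{eq:energy}
\sup_{t_{k+1}\leq s\leq t}\|w_{k,s}\|_2^2+\int_{t_{k+1}}^t\cE(w_{k,s})\,ds\leq c\,4^k\,\frac{U_k}t.
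\end{equation}

The function $w_{k+1,s}$ vanishes outside $S_s:=V_{k+1}\cap\{u_s>\ell_{k+1}\}$. For $s\in[t_{k+1},t]$, \eqref{eq:energy} gives $\mu(S_s)\leq c\,16^kY_k$, where $Y_k:=U_k/(t\ell^2)$. Moreover, as $u_s>\ell$ on $S_s$,
\begin{equation}\label{eq:level set}
\pi(S_s)\leq\frac1\ell\int u_sF\,d\mu=\frac{P_sF(x)}\ell.
\end{equation}
In $U_{k+2}\leq\int_{t_{k+2}}^t\|w_{k+1,s}\|_2^2\,ds$ we bound one factor $\|w_{k+1,s}\|_2$ by \eqref{eq:energy} and the other by Lemma~\ref{lem:FK}. The Cauchy--Schwarz inequality in time, \eqref{eq:energy} and $U_{k+1}\leq U_k$ then yield
\[
U_{k+2}\leq c^{k+1}\,\frac{U_k}t\,Y_k^{\nu/2}\Big(\int_0^t\Big(\frac{P_sF(x)}\ell\Big)^{2\sigma/d}ds\Big)^{1/2}.
\]
By Jensen's inequality the last integral is at most $t\,(A_t(x)\ell^{-\sigma})^{2/d}$. Therefore
\[
Y_{k+2}\leq c^{k+1}\big(A_t(x)\,t^{-d/2}\,\ell^{-\sigma}\,Y_k^{1-\sigma}\big)^{1/d}\,Y_k.
\]
By Lemma~\ref{lem:iteration}(i), $Y_{2k}\to0$ if $\ell^{2-\sigma}=c\,A_t(x)t^{-d/2}(U_0/t)^{1-\sigma}$ with $c$ large enough. In that case $u_t(y)\leq2\ell$ by continuity, which is the claim.
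\end{proof}

\begin{corollary}\label{cor:uniform}
For all $t>0$ and $x,y\in\bbR^d$, we have $p_t(x,y)\leq c\,A_t(x)\,t^{-d/2}$.
\end{corollary}
\begin{proof}
The function $X(s):=\|p_s(x,\cdot)\|_\infty$ is non-increasing and dominates $\|p_s(x,\cdot)\|_2^2$. Proposition~\ref{prop:maximal} gives, for $s\leq t$,
\[
X(s)^{2-\sigma}\leq c\,A_t(x)\,t^{-d/2}(t/s)^{1+d/2}X(s/4)^{1-\sigma}.
\]
By \eqref{eq:local1} we may apply Lemma~\ref{lem:iteration}(ii) with $\vartheta=\frac{1-\sigma}{2-\sigma}$.
\end{proof}

\subsection{Davies' Method}
For $m\in(1,\infty)$ let $\kappa_m:=\frac1m(1-\frac1m)$. We recall the $L^m$ form of Davies' weighted estimate, since its exact constant is important here.

\begin{lemma}\label{lem:davies}
If $\phi$ is bounded and admissible, $\beta\in\bbR$ and $f\in L^m(\mu)$, then
\[
\|\me^{\beta\phi}P_tf\|_m\leq\exp\Big(\frac{\beta^2t}{4\kappa_m}\Big)\|\me^{\beta\phi}f\|_m.
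\]
\end{lemma}
\begin{proof}
Conjugate exponents have the same $\kappa_m$. By duality, positivity and density, we may thus assume $m\geq2$ and $0\leq f\in L^1(\mu)\cap L^\infty(\mu)$. With $v=P_tf$,
\begin{align*}
\frac d{dt}\int\me^{m\beta\phi}v^m\,d\mu&=-m\int\me^{m\beta\phi}\big((m-1)v^{m-2}\Gamma(v)+m\beta v^{m-1}\Gamma(v,\phi)\big)\,d\mu\\
&\leq\frac{m^3\beta^2}{4(m-1)}\int\me^{m\beta\phi}v^m\,d\mu.
\end{align*}
Gronwall's lemma concludes the proof.
\end{proof}

The next estimate is in the spirit of Grigor'yan's integral bounds \cite{Gri97}. It involves the environment at one endpoint only.

\begin{proposition}\label{prop:tail}
Let $m\in(1,2]$ and $0<\kappa<\kappa_m$. For all $x\in\bbR^d$, $t>0$ and $R\geq0$,
\[
\int_{\{d_\theta(x,\cdot)\geq R\}}p_t(x,\cdot)^m\,d\mu\leq c\,\big(A_t(x)\,t^{-d/2}\big)^{m-1}\me^{-m\kappa R^2/t}.
\]
\end{proposition}
\begin{proof}
Let $u_s:=p_s(x,\cdot)$, $\phi:=d_\theta(x,\cdot)\wedge R$ and $X(s):=\|\me^{\phi/\sqrt s}u_s\|_m$. Since $\phi$ is Lipschitz near $x$, \eqref{eq:local1} and Lemma~\ref{lem:davies} show that $X(s)=O(s^{-d/2})$ as $s\to0$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:davies},
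\[
X(s)^2\leq\|u_s\|_m\,\|\me^{2\phi/\sqrt s}u_s\|_m\leq c\,\|u_s\|_\infty^{1-1/m}X(s/4).
\]
Corollary~\ref{cor:uniform} and Lemma~\ref{lem:iteration}(ii) now give $X(s)\leq c\,(A_s(x)s^{-d/2})^{1-1/m}$ for all $s\leq t$.

Take $\beta:=\max\{t^{-1/2},2\kappa_mR/t\}$ and apply Lemma~\ref{lem:davies} between the times $\beta^{-2}$ and $t$. This gives
\begin{align*}
\|u_t\ind_{\{\phi=R\}}\|_m&\leq\me^{-\beta R+\beta^2t/(4\kappa_m)}X(\beta^{-2})\\
&\leq c\,(1+R^2/t)^{1+d/2}\,\me^{-\kappa_mR^2/t}\big(A_t(x)t^{-d/2}\big)^{1-1/m}.
\end{align*}
The polynomial factor is absorbed on replacing $\kappa_m$ by $\kappa$.
\end{proof}

\begin{corollary}\label{cor:gauss}
There is $c_3=c_3(d,q,r)>0$ such that for all $t>0$ and $x,y\in\bbR^d$,
\[
p_t(x,y)\leq c\,A_t(x)\,t^{-d/2}\exp\big(-c_3\,d_\theta(x,y)^2/t\big).
\]
\end{corollary}
\begin{proof}
Insert Proposition~\ref{prop:tail}, with $m=2$ and $R=(d_\theta(x,y)-\sqrt t)_+$, into Proposition~\ref{prop:maximal}.
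\end{proof}

\section{Upper Off-Diagonal Estimate}\label{sec:upper}

Throughout this section, Assumption~\ref{ass} and \eqref{eq:moments} hold with finite $q,r$ satisfying $\frac1q+\frac1r<\frac2d$. Constants may now depend on the moments listed in Theorem~\ref{thm:main}.

The metric $d^\om_\theta$ is measurable in $\om$ by \eqref{eq:metric}. So is the heat kernel. Indeed, $\int f\,(\alpha-\cL)^{-1}f\,d\mu$ is the supremum of $2\int f\phi\,d\mu-\cE(\phi)-\alpha\|\phi\|_2^2$ over a fixed countable set of test functions, and $p_t$ is recovered from these quantities by polarisation, Laplace inversion and continuity.

\subsection{The Environment Seen from the Particle}
Let $d\bbP_\theta:=\theta\,d\bbP/\bbE[\theta]$, with expectation $\bbE_\theta$. This measure is equivalent to $\bbP$, and $\bar F:=\bbE_\theta[F]$ is finite by \eqref{eq:moments}. If $f\geq0$ is measurable and $f^\om(x+z,y+z)=f^{\tau_z\om}(x,y)$, then stationarity and Fubini's theorem give the mass transport identity
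\begin{equation}\label{eq:MTP}
\bbE_\theta\int f(0,z)\,\mu(dz)=\bbE_\theta\int f(z,0)\,\mu(dz).
\end{equation}
In particular, the operators $T_tg(\om):=P_t^\om g^\om(0)$ form a semigroup of positive contractions on both $L^1(\bbP_\theta)$ and $L^\infty(\bbP_\theta)$.

We use the Hopf--Dunford--Schwartz theorem \cite[Chapter~1]{Kre85}. If $T$ is such a contraction and $0\leq g\in L^1(\bbP_\theta)$, then the averages $\frac1n\sum_{j<n}T^jg$ converge almost surely and in $L^1$, and their supremum exceeds $\ell$ with probability at most $\bbE_\theta[g]/\ell$.

\begin{lemma}\label{lem:ergodic}
Let $A^*:=\sup_{t>0}A_t$ and $\bar A:=(1+\bar F)^\sigma$. Then $\bbE_\theta[A^*(0)^m]<\infty$ whenever $0<m<1/\sigma$, and $\limsup_{t\to\infty}A_t(0)\leq\bar A$ almost surely.
\end{lemma}
\begin{proof}
Put $K_t:=\frac1t\int_0^tT_sF\,ds$, so that $A_t(0)\leq(1+K_t)^\sigma$. We have $K_{n\delta}=\frac1n\sum_{j<n}T_\delta^jK_\delta$. Letting $\delta\to0$ along powers of $2$ gives $\bbP_\theta(\sup_tK_t>\ell)\leq\bar F/\ell$. This proves the first claim.

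Taking $\delta=1$ and using the monotonicity of $tK_t$, we see that $K_t\to K_\infty$ almost surely, where $T_1K_\infty=K_\infty$ and $\bbE_\theta[K_\infty]\leq\bar F$. The function $g:=(K_\infty-\bar F)_+$ satisfies $T_1g\geq g$, so $T_1g=g$ because $T_1$ contracts $L^1$. As $p_1>0$, almost every $\om$ with $g(\om)=0$ lies in the invariant event $\{g(\tau_z\om)=0\text{ for a.e.~}z\}$. Since $g$ vanishes with positive probability, this event has probability one. Hence $g=0$ almost surely.
\end{proof}

\begin{remark}\label{rem:annealed}
Corollary~\ref{cor:gauss} and Lemma~\ref{lem:ergodic} already give \eqref{eq:main} at $x=0$ with $\kappa=c_3$. Also $\bbE_\theta[A_t(0)]\leq\bar A$ for every $t>0$, so Corollary~\ref{cor:uniform} gives $\bbE_\theta[\sup_yp_t(0,y)]\leq c\,t^{-d/2}$.
\end{remark}

\subsection{Decomposition over Scales}
To obtain the optimal exponent we must control $A_t(z)$ at distant points $z$, simultaneously for all large $t$. The next lemma bounds it by a constant and two errors, each of which is summable over dyadic scales. The second error is treated by telescoping a convex functional, as in the entropy method, cf.~\cite{BDKY15}.

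\begin{lemma}\label{lem:scales}
For integers $k,j\geq0$ there are stationary fields $\Delta_{k,j}(z)\geq0$ and random functions $\Xi_{k,j}(t,z)\geq0$ with the following properties. Almost surely, for all sufficiently large $k$, all $j$, all $t\in(0,2^k]$ and a.e.~$z$,
\begin{equation}\label{eq:decomposition}
A_{2^k}(z)\leq c+\Delta_{k,j}(z)+\Xi_{k,j}(t,z).
\end{equation}
Moreover,
\begin{gather}
\sum_k\Delta_{k,j}\leq2(j+2)A^*,\label{eq:Delta}\\
\sum_k\sup_{t\leq2^k}\bbE_\theta\int p_t(0,z)\,\Xi_{k,j}(t,z)\,\mu(dz)\leq c\,2^{-j}.\label{eq:Xi}
\end{gather}
\end{lemma}
\begin{proof}
We work at points where $A^*$ is finite; by Lemma~\ref{lem:ergodic} the others form a null set. For $i,k\in\bbZ$ define
\[
\bar h_i:=2^{-i}\int_{2^i}^{2^{i+1}}h_s\,ds,\qquad G_k:=\sup_{i\geq k}\bar h_i,\qquad\Delta_{k,j}:=\sum_{l\geq1}2^{-l}(G_{k-l}-G_{k+j}).
\]
The sequence $G_k$ is non-increasing and bounded by $2A^*$, so \eqref{eq:Delta} follows by telescoping. Also
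\begin{equation}\label{eq:first split}
A_{2^k}=\sum_{l\geq1}2^{-l}\bar h_{k-l}\leq\Delta_{k,j}+G_{k+j}.
\end{equation}

To bound $G_{k+j}$, consider the convex function $\Phi(v):=1+\sigma v-(1+v)^\sigma$, which satisfies $0\leq\Phi(v)\leq v$ for $v\geq0$. With $\zeta:=\frac{1+v}{1+u}$,
\[
\Psi(v,u):=\Phi(v)-\Phi(u)-\Phi'(u)(v-u)=(1+u)^\sigma\big(1+\sigma(\zeta-1)-\zeta^\sigma\big)\geq0.
\]
Since $2\zeta^\sigma-\sigma\zeta$ is bounded above,
\begin{equation}\label{eq:Psi}
(1+v)^\sigma\leq c\,(1+u)^\sigma+\Psi(v,u).
\end{equation}
Define
\[
\Xi_{k,j}(t,z):=\sum_{i\geq k+j}2^{-i}\int_{2^i}^{2^{i+1}}\Psi\big(P_sF(z),P_{s+t}F(0)\big)\,ds.
\]
For $t\leq2^k$, \eqref{eq:Psi} gives $G_{k+j}(z)\leq c\sup_{i\geq k}A_{2^{i+2}}(0)+\Xi_{k,j}(t,z)$. Together with \eqref{eq:first split} and Lemma~\ref{lem:ergodic}, this proves \eqref{eq:decomposition}.

Let $u:=P_{s+t}F(0)$. Since $P_t1\leq1$ and $u\Phi'(u)\geq\Phi(u)$,
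\begin{align*}
\int p_t(0,z)\Psi(P_sF(z),u)\,\mu(dz)
&=P_t\big(\Phi(P_sF)\big)(0)-\Phi(u)\\
&\qquad-\big(1-P_t1(0)\big)\big(u\Phi'(u)-\Phi(u)\big)\\
&\leq P_t\big(\Phi(P_sF)\big)(0)-\Phi(u).
\end{align*}
The expectation of the left side is thus at most $e(s)-e(s+t)$, where $e(s):=\bbE_\theta[\Phi(T_sF)]$ takes values in $[0,\bar F]$. In particular $e$ is non-increasing. For $t\leq2^k\leq2^i$,
\[
\int_{2^i}^{2^{i+1}}\big(e(s)-e(s+t)\big)\,ds\leq2^k\big(e(2^i)-e(2^{i+2})\big).
\]
The left side of \eqref{eq:Xi} is therefore at most
\[
\sum_{i\geq0}\big(e(2^i)-e(2^{i+2})\big)\sum_{k\leq i-j}2^{k-i}\leq4\bar F\,2^{-j}.\qedhere
\]
\end{proof}

\subsection{Mass Transport}
Fix $m\in(1,2]$ with $m\sigma<1$. Let $I_k:=[2^{k-2},2^k]$ and $S_{j,t}:=\{z:d_\theta(0,z)^2\geq jt\}$, and define
\begin{align*}
Y_{k,j}&:=2^{-k}\int_{I_k}t^{(m-1)d/2}\int_{S_{j,t}}p_t(0,z)^m\,\Delta_{k,j}(z)\,\mu(dz)\,dt,\\
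Z_{k,j}&:=2^{-k}\int_{I_k}\int p_t(0,z)\,\Xi_{k,j}(t,z)\,\mu(dz)\,dt.
\end{align*}

\begin{proposition}\label{prop:transport}
Let $0<\kappa'<\kappa_m$. Almost surely, for all sufficiently large $k$ and all $j\geq0$, we have $Y_{k,j}\leq\me^{-m\kappa'j}$ and $Z_{k,j}\leq\me^{-\kappa'j}$.
\end{proposition}
\begin{proof}
Let $\kappa''\in(\kappa',\kappa_m)$. By \eqref{eq:MTP}, the symmetry of $p_t$ and $d_\theta$, and Proposition~\ref{prop:tail},
\begin{align*}
\bbE_\theta\int_{S_{j,t}}p_t(0,z)^m\Delta_{k,j}(z)\,\mu(dz)&=\bbE_\theta\Big[\Delta_{k,j}(0)\int_{S_{j,t}}p_t(0,z)^m\,\mu(dz)\Big]\\
&\leq c\,t^{-(m-1)d/2}\,\me^{-m\kappa''j}\,\bbE_\theta\big[\Delta_{k,j}(0)A^*(0)^{m-1}\big].
\end{align*}
By \eqref{eq:Delta} it follows that $\sum_k\bbE_\theta[Y_{k,j}]\leq c\,(j+2)\me^{-m\kappa''j}\,\bbE_\theta[A^*(0)^m]$. The last expectation is finite by Lemma~\ref{lem:ergodic}. By \eqref{eq:Xi} we also have $\sum_k\bbE_\theta[Z_{k,j}]\leq c\,2^{-j}$, and $\kappa'<\frac14<\log2$. Hence
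\[
\sum_k\sum_j\big(\me^{m\kappa'j}Y_{k,j}+\me^{\kappa'j}Z_{k,j}\big)<\infty\qquad\text{almost surely,}
\]
so the inner sum is at most $1$ for all large $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\kappa_*$ is continuous in $(\frac1q,\frac1r)$, we may assume that $q$ and $r$ are finite. Note that
\[
\kappa_*=\sup\{\kappa_m:m\in(1,2],\ m\sigma<1\}.
\]
Choose such an $m$, and $\kappa'$, with $\kappa<\kappa'<\kappa_m$. Then choose $\eps\in(0,1)$ with $(1-\eps)^2\kappa'\geq\kappa$, and $\delta\in(0,\frac14)$ with $c_3\eps^2\geq2\delta$.

First let $x=0$. Let $T\in(2^{k-1},2^k]$, where $k$ is so large that \eqref{eq:decomposition} and Proposition~\ref{prop:transport} apply and $A_t(0)\leq2\bar A$ for $t\geq2^{k-2}$. Given $y$, put $D:=d_\theta(0,y)$ and $j:=\lfloor(1-\eps)^2D^2/T\rfloor$. For $t\in I:=[(1-2\delta)T,(1-\delta)T]\subset I_k$ we write
\begin{equation}\label{eq:CK}
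p_T(0,y)=\int p_t(0,z)\,p_{T-t}(z,y)\,\mu(dz).
\end{equation}
By Corollary~\ref{cor:gauss},
\begin{equation}\label{eq:last step}
p_{T-t}(z,y)\leq c\,T^{-d/2}A_{2^k}(z)\exp\Big(-\frac{c_3\,d_\theta(z,y)^2}{2\delta T}\Big).
\end{equation}

If $z\notin S_{j,t}$ then $d_\theta(z,y)\geq\eps D$. Jensen's inequality gives $P_th_s\leq h_{s+t}$, and hence $P_tA_{2^k}(0)\leq2A_{2^{k+1}}(0)\leq4\bar A$. So the complement of $S_{j,t}$ contributes at most $c\,T^{-d/2}\me^{-D^2/T}$ to \eqref{eq:CK}.

On $S_{j,t}$ we use \eqref{eq:last step}, \eqref{eq:decomposition} and $u\wedge v\leq u^{1-1/m}v^{1/m}$ to get
\[
p_{T-t}(z,y)\leq c\,p_{T-t}(z,y)^{1-1/m}\big(T^{-d/2}(1+\Delta_{k,j}(z))\big)^{1/m}+c\,T^{-d/2}\,\Xi_{k,j}(t,z).
\]
Since $\int p_{T-t}(z,y)\,\mu(dz)\leq1$, H\"older's inequality bounds the contribution of $S_{j,t}$ by
\[
c\,\Big(T^{-d/2}\int_{S_{j,t}}p_t(0,\cdot)^m(1+\Delta_{k,j})\,d\mu\Big)^{1/m}+c\,T^{-d/2}\int p_t(0,\cdot)\,\Xi_{k,j}(t,\cdot)\,d\mu.
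\]
Now average over $t\in I$, using Jensen's inequality. Propositions~\ref{prop:tail} and \ref{prop:transport} give
\[
T^{d/2}p_T(0,y)\leq c\,\Big(\me^{-D^2/T}+\big(\me^{-m\kappa'j}+Y_{k,j}\big)^{1/m}+Z_{k,j}\Big)\leq c\,\me^{-\kappa D^2/T}.
\]
This is \eqref{eq:main} for $x=0$.

Finally, fix $\kappa_1\in(\kappa,\kappa_*)$. By stationarity, almost surely \eqref{eq:main} holds with exponent $\kappa_1$ at every point with rational coordinates. Given any $x$, choose such a point $x'$ with $|x-x'|<\delta_x$ and $d_\theta(x,x')\leq1$. For large $t$ we have $\kappa_1(D-1)_+^2/(t+1)\geq\kappa D^2/t-1$ for all $D\geq0$. So \eqref{eq:local2} gives \eqref{eq:main} at $x$.
\end{proof}

\section{Optimality of the Exponent}\label{sec:sharp}

We turn to Theorem~\ref{thm:sharp}. If $\sigma\leq\frac12$, the constant environment $a=\mathrm{Id}$, $\theta=1$ suffices. If $\sigma>1$, we may increase $q$ and $r$ until $\sigma=1$. So assume $\sigma\in(\frac12,1]$ throughout this section. Set $\alpha:=\frac d2(\frac1q+\frac1r)\in(0,1]$ and $b:=d(1-\frac1r)$, so that $d(1-\alpha)=b(1-\sigma)$. For $k\geq1$ let
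\[
\gamma_k:=b\,\frac{1-\sigma}{2\sigma-1}+\frac1k,\qquad v_k:=\sqrt{\gamma_k(\gamma_k+b)}.
\]
Then $\sqrt{b/k}\leq v_k\leq v_1$, and a direct computation gives
\begin{equation}\label{eq:rate}
\lim_{k\to\infty}\frac{\gamma_k+b(1-\sigma)+1/k}{v_k}=2\sqrt{\sigma(1-\sigma)}=2\sqrt{\kappa_*}.
\end{equation}

We build the environment in stages. Each stage inserts sparse traps that are deep in the intrinsic metric, together with thin, highly conducting walls that carry heat to them.

\subsection{Traps and Walls}
Stage $0$ is $a=\mathrm{Id}$, $\theta=1$. Stage $k$ depends on real parameters $R\geq4$, $n\geq10$ and $M\geq1$. Put
\[
\rho_-:=\me^{-\alpha n},\quad\rho_+:=\me^{(1-\alpha)n},\quad L:=n\rho_+,\quad Q:=(-\tfrac L2,\tfrac L2)^d,\quad Q':=(1-\tfrac L2,\tfrac L2-1)^d.
\]
On the \emph{trap} $B:=\{|z|\leq\rho_+\}$, writing $\rho:=|z|\vee\rho_-$, we set
\[
\theta(z):=(\rho_+/\rho)^{d/r},\qquad a(z):=v_k^{-2}\rho^2\,\theta(z)\,\mathrm{Id}.
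\]
We set $\theta:=1$ and $a:=M\,\mathrm{Id}$ on the \emph{wall}
\[
H:=\Big(\big\{z\in Q':\min_i\operatorname{dist}(z_i,R\bbZ)<1\big\}\cup\{|z|<\rho_++1\}\Big)\setminus B.
\]
The open set $H$ is connected. Indeed, the slabs form a connected set containing $0$, and a path in them from outside $B$ to $0$ meets the connected shell $\{\rho_+<|z|<\rho_++1\}$ before it meets $B$.

Let $\xi_k$ be uniform on $Q$ and independent of the earlier stages. Stage $k$ is obtained from stage $k-1$ by overwriting the coefficients on $\xi_k+L\bbZ^d+(B\cup H)$ with translates of the above values. At each stage, $\theta$ and the scalar $\lambda=\Lambda$ lie between deterministic positive constants.

Since $\rho^{1-\alpha}\rho_+^\alpha\geq1$, we have $\lambda^{-1}\leq v_1^2(\rho_+/\rho)^{d/q}$ on $B$. Hence, for finite exponents,
\begin{equation}\label{eq:cost}
L^{-d}\int_B(\theta^r+\lambda^{-q})\,dz\leq c\,L^{-d}\int_B(\rho_+/\rho)^d\,dz\leq c\,n^{1-d}.
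\end{equation}
If $r=\infty$ then $\theta=1$, and if $q=\infty$ then $\lambda^{-1}\leq v_1^2$ on $B$. In these cases the corresponding term in \eqref{eq:cost} is omitted.

In the next lemma we translate the cell $\xi_k+Q$ to $Q$, so that the origin becomes $x_0:=-\xi_k$. Let $E_k$ be the event $\{B(x_0,4R)\subset Q'\setminus B\}$. Let $f:=\ind_{B(x_0,1)}$ and $S:=\{2\rho_-<|z|<3\rho_-\}$. Let $w_M\in W_0^{1,2}(Q)$ solve $(1-\cL)w_M=f$ for the coefficients of stage $k$.

\begin{lemma}\label{lem:trap}
There is a deterministic $\eps_k>0$, which depends on $k$, $R$ and the earlier parameters but not on $n$, such that on $E_k$,
\[
\lim_{M\to\infty}\frac1{|S|}\int_Sw_M\,dz\geq\eps_k\,L^{-d}\,\me^{-\gamma_kn}.
\]
\end{lemma}
\begin{proof}
Let $\cB(u,v):=\int_Q(\Gamma(u,v)+uv)\,d\mu$, computed with $M=1$. Let $\cV$ consist of the functions in $W_0^{1,2}(Q)$ that are constant on $H$, and $\cV_0$ of those that vanish on $H$.

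As $M\to\infty$, $w_M$ stays bounded in $W_0^{1,2}(Q)$ and $\int_H|\nabla w_M|^2\,dz\to0$. Since $H$ is connected, $w_M$ converges weakly to the unique $w_\infty\in\cV$ with $\cB(w_\infty,v)=\int fv\,d\mu$ for all $v\in\cV$. Let $\varphi$ minimise $\cB(\varphi,\varphi)$ among the functions in $\cV$ that equal $1$ on $H$. It is $\cB$-orthogonal to $\cV_0$, so
\begin{equation}\label{eq:orthogonal}
w_\infty=w_0+\frac{\int f\varphi\,d\mu}{\cB(\varphi,\varphi)}\,\varphi,
\end{equation}
where $w_0$ minimises $\cB(w,w)-2\int fw\,d\mu$ over $\cV_0$. By truncation, $w_0\geq0$ and $0\leq\varphi\leq1$. Truncation also shows that $\varphi$ is minimal under the constraint $\varphi\geq1$ on $H$. Hence $(1-\cL)\varphi\geq0$ weakly in $Q$, with equality in the interior of $B$. We estimate the three factors in \eqref{eq:orthogonal}.

First, comparison with $1\wedge\operatorname{dist}(\cdot,Q^c)$ and the bound $\mu(B)\leq c\rho_+^d$ give $\cB(\varphi,\varphi)\leq CL^d$, with $C$ independent of $n$.

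Second, on $E_k$ the coefficients of $\cB$ in $B(x_0,4R)$ are bounded above and below independently of $n$, and $\varphi=1$ on a unit ball inside $B(x_0,R)$. The weak Harnack inequality for non-negative supersolutions \cite[Theorem~8.18]{GT01} gives $\int_{B(x_0,2R)}\varphi\,dz\leq C\inf_{B(x_0,R)}\varphi$. So $\int f\varphi\,d\mu$ is bounded below independently of $n$.

Third, in the annulus $\rho_-<|z|<\rho_+$ we compute
\[
\cL|z|^{\gamma_k}=v_k^{-2}\gamma_k(\gamma_k+b)|z|^{\gamma_k}=|z|^{\gamma_k}.
\]
Thus $\psi:=(|z|^{\gamma_k}-\rho_-^{\gamma_k})/\rho_+^{\gamma_k}$ satisfies $(1-\cL)\psi\leq0$ there. Also $\psi\leq\varphi$ on both boundary spheres, since $\varphi$ has trace $1$ on the outer one. By the maximum principle, $\varphi\geq\psi\geq(2^{\gamma_k}-1)\me^{-\gamma_kn}$ on $S$.
\end{proof}

\subsection{The Limiting Environment}
\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Set $L_0:=1$. At stage $k$ we first choose $R_k$ large, and then $n_k\geq2^k$ large, so that the following hold.
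\begin{enumerate}[(a)]
\item The set overwritten at stage $k$ meets $B(0,dL_{k-1})$ with probability at most $2^{-k}$.
\item $\bbP(E_k)\geq1-2^{-k}$ and $\eps_kn_k^{-d}\geq2\me^{-n_k/k}$.
\item $L_k\geq L_{k-1}$, and $1/L_1,\dots,1/L_k$ are linearly independent over the rationals.
\end{enumerate}
This is possible because, as $n\to\infty$, the probability in (a) has upper limit at most $2d(dL_{k-1}+1)/R$, while $\bbP(E_k)\to1$. The independence in (c) excludes only countably many values of $n$. By Lemma~\ref{lem:trap} and (b), we can then choose $M_k$ such that, with probability at least $1-2^{1-k}$, the event $E_k$ occurs and
\begin{equation}\label{eq:lower}
\frac1{|S|}\int_Sw_{M_k}\,dz\geq\exp\big(-(\gamma_k+b(1-\sigma)+1/k)\,n_k\big).
\end{equation}

The probability space is $\prod_k\bbR^d/L_k\bbZ^d$ with Haar measure, and $\tau_x$ subtracts $x$ from each $\xi_k$. By (c) no non-trivial character is invariant, so the action is ergodic. By (a) and the Borel--Cantelli lemma, almost surely each ball is changed at only finitely many stages. On this invariant event we let $a,\theta$ be the limiting fields, and off it we take $a=\mathrm{Id}$, $\theta=1$. Assumption~\ref{ass} then holds, and \eqref{eq:moments} follows by summing \eqref{eq:cost} over $k$.

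Almost surely, for all large $k$, the event $E_k$ occurs, \eqref{eq:lower} holds, and the final environment agrees with stage $k$ on $\xi_k+Q\subset B(0,dL_k)$. The function
\[
w:=\int_0^\infty\me^{-t}P_t\ind_{B(0,1)}\,dt
\]
dominates the solution of the Dirichlet problem in that cell. So there is $y_k\in\xi_k+S$ at which $w$ is at least the right side of \eqref{eq:lower}. The function equal to $v_k\log(\rho_+/\rho)$ on the trap $\xi_k+B$, and to zero elsewhere, is admissible. Hence $D_k:=d_\theta(0,y_k)\geq v_k(n_k-\log3)\to\infty$. By \eqref{eq:rate},
\begin{equation}\label{eq:liminf}
\liminf_{k\to\infty}D_k^{-1}\log w(y_k)\geq-2\sqrt{\kappa_*}.
\end{equation}

Suppose that for such an $\om$ the supremum in Theorem~\ref{thm:sharp} is finite for some $\kappa>0$ and $N\geq1$. We have $\ind_{B(0,1)}\leq Cp_N(0,\cdot)$ for some $C=C(\om,N)$. So for every $\eps\in(0,1)$,
\[
w(y_k)\leq C'\int_N^\infty\me^{-t-\kappa D_k^2/t}\,dt\leq\frac{C'}\eps\exp\big(-2\sqrt{(1-\eps)\kappa}\,D_k\big).
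\]
Comparing with \eqref{eq:liminf} gives $\kappa\leq\kappa_*$.
\end{proof}

\section{Estimate with a Euclidean Prefactor}\label{sec:prefactor}

In this section the hypotheses of Theorem~\ref{thm:prefactor} are in force. We may assume that $p,q,r$ are finite and $\eps\leq1$. We combine Proposition~\ref{prop:tail} with a maximal inequality on Euclidean balls. The idea of choosing radial cut-offs that allow the use of Sobolev's inequality on spheres is due to Bella and Sch\"affner \cite{BS21,BS22}. We include a proof because we need a continuum version with a general speed measure.

\begin{proposition}\label{prop:spheres}
Let $u_s:=p_s(x,\cdot)$ and $0<\rho<\sqrt t$. Let $M$ be the Lebesgue average of $1+\Lambda^p+\lambda^{-q}+\theta^r+\theta^{-\eps}$ over $B(y,\rho)$. Then, with $c=c(d,p,q,r,\eps)$,
\[
u_t(y)^2\leq c\,M^c\rho^{-d}\sup_{t-\rho^2\leq s\leq t}\int_{B(y,\rho)}u_s^2\,d\mu.
\]
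\end{proposition}
\begin{proof}
After translation and parabolic scaling, $(t,y)=(0,0)$ and $\rho=1$. Write $B_\alpha:=B(0,\alpha)$. For $w=(u-\ell)_+$ with $\ell\geq0$, and $\alpha\in[\frac12,1]$, let
\begin{align*}
U(w,\alpha)&:=\int_{-\alpha}^0\int_{B_\alpha}w^2\,d\mu\,ds,\\
E(w,\alpha)&:=\sup_{-\alpha\leq s\leq0}\int_{B_\alpha}w_s^2\,d\mu+\int_{-\alpha}^0\int_{B_\alpha}\Gamma(w)\,d\mu\,ds.
\end{align*}
Note that $U\leq E$. We claim that for some $\vartheta\in(0,1)$ and all $\frac12\leq\alpha<\beta\leq1$,
\begin{equation}\label{eq:caccioppoli}
E(w,\alpha)\leq c\,\Big(\frac M{\beta-\alpha}\Big)^cE(w,\beta)^\vartheta\,U(w,\beta)^{1-\vartheta}.
\end{equation}

Consider the three functions $\Lambda^p+\lambda^{-q}+\theta^{-\eps}$, $\int_{-\beta}^0\theta\,\Gamma(w)\,ds$ and $\int_{-\beta}^0\theta w^2\,ds$. By Markov's inequality there is a set of radii $J\subset(\alpha,\beta)$, with $|J|\geq\frac12(\beta-\alpha)$, for which the spherical integral of each function is at most $6/(\beta-\alpha)$ times its integral over $B_\beta$.

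Put $p_1:=\frac{2p}{p-1}$ and $\eps_1:=\frac{2\eps}{1+\eps}$. The condition $\frac1p+\frac1q<\frac2{d-1}$ says that $\frac1{p_1}>\frac1{q_0}-\frac1{d-1}$. So on these spheres $W^{1,q_0}$ embeds in $L^{p_2}$ for some $p_2>p_1$. Interpolating between $L^{p_2}$ and $L^{\eps_1}$ gives, on each sphere,
\[
\|w\|_{L^{p_1}}^2\leq c\,\big(\|\nabla w\|_{L^{q_0}}^2+\|w\|_{L^{\eps_1}}^2\big)^\vartheta\,\|w\|_{L^{\eps_1}}^{2(1-\vartheta)}.
\]
H\"older's inequality also gives $\int\Lambda w^2\leq\|\Lambda\|_{L^p}\|w\|_{L^{p_1}}^2$ and
\begin{equation}\label{eq:holder}
\|\nabla w\|_{L^{q_0}}^2\leq\|\lambda^{-1}\|_{L^q}\int\theta\,\Gamma(w),\qquad\|w\|_{L^{\eps_1}}^2\leq\|\theta^{-1}\|_{L^\eps}\int\theta w^2.
\end{equation}
Integrating in time, we find that for radii in $J$ the spherical integral of $\int_{-\beta}^0\Lambda w^2\,ds$ is bounded by the right side of \eqref{eq:caccioppoli}. The energy estimate, derived as in \eqref{eq:energy} with the cut-off $\eta(z):=|J\cap(|z|,\infty)|/|J|$, now proves \eqref{eq:caccioppoli}.

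Next, repeat the proof of Lemma~\ref{lem:FK} on $B_\beta$, using $\|w\|_{L^{q_0^*}}\leq c\,(\|\nabla w\|_{L^{q_0}}+\|w\|_{L^{\eps_1}})$ and \eqref{eq:holder}. This gives
\begin{equation}\label{eq:FK ball}
\int_{B_\beta}w^2\,d\mu\leq c\,M^c\,\mu(B_\beta\cap\{w>0\})^\nu\int_{B_\beta}\big(\Gamma(w)+w^2\big)\,d\mu.
\end{equation}
Fix $\ell>0$ and let $w_k:=(u-(1-2^{-k})\ell)_+$, $\alpha_k:=\frac12+2^{-k-2}$ and $Y_k:=\ell^{-2}E(w_k,\alpha_k)$. By \eqref{eq:FK ball} and Chebyshev's inequality, $\ell^{-2}U(w_{k+1},\alpha_k)\leq c\,4^kM^cY_k^{1+\nu}$. So \eqref{eq:caccioppoli} yields
\[
Y_{k+1}\leq c^{k+1}M^c\,Y_k^{1+\nu(1-\vartheta)}.
\]
Lemma~\ref{lem:iteration}(i) then gives $u_0(0)^2\leq c\,M^cE(u,\frac34)$. Finally, by \eqref{eq:caccioppoli} we may apply Lemma~\ref{lem:iteration}(ii) to the bounded function $X(s):=E(u,1-s)$, $s\leq\frac14$. It gives $E(u,\frac34)\leq c\,M^cU(u,1)$, and the result follows.
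\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prefactor}]
As in the proof of Theorem~\ref{thm:main}, \eqref{eq:local2} reduces the claim to $x=0$. Let $R:=|y|+\sqrt t$ and $Y:=R/\sqrt t$. By the spatial ergodic theorem, almost surely for all large $t$ and all $y$,
\[
\int_{B(0,2R)}\big(1+\Lambda^p+\lambda^{-q}+\theta^r+\theta^{-\eps}\big)\,dz\leq c\,R^d.
\]
Put $\alpha:=\frac d2(\frac1q+\frac1r)<1$. By Young's inequality, every admissible $\phi$ satisfies
\[
|\nabla\phi|^{d/\alpha}\leq(\theta/\lambda)^{d/(2\alpha)}\leq\theta^r+\lambda^{-q}.
\]
Morrey's inequality therefore gives $d_\theta(y,z)\leq c\,R^\alpha|y-z|^{1-\alpha}$ for $z\in B(0,2R)$.

Choose $\rho:=\frac12\sqrt t\,Y^{-\alpha/(1-\alpha)}$. Then $d_\theta(y,\cdot)\leq c\sqrt t$ on $B(y,\rho)$, and $M\leq c\,(R/\rho)^d\leq c\,Y^c$. Fix $\kappa'\in(\kappa,\frac14)$. Proposition~\ref{prop:spheres}, Proposition~\ref{prop:tail} with $m=2$, and Lemma~\ref{lem:ergodic} show that for large $t$,
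\[
p_t(0,y)^2\leq c\,Y^c\,t^{-d}\exp\Big(-\frac{2\kappa'\big(d_\theta(0,y)-c\sqrt t\big)_+^2}t\Big)\leq c\,Y^c\,t^{-d}\exp\Big(-\frac{2\kappa\,d_\theta(0,y)^2}t\Big).
\]
Taking square roots completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACSY26} S.~Andres, X.~Chen, M.~Slowik and K.~Yin. Anchored Nash inequalities and heat kernel bounds for a class of random conductance models with long-range jumps. arXiv:2607.14718, 2026.

\bibitem{ADS16} S.~Andres, J.-D.~Deuschel and M.~Slowik. Heat kernel estimates for random walks with degenerate weights. \emph{Electron. J. Probab.} 21, 2016.

\bibitem{ADS19} S.~Andres, J.-D.~Deuschel and M.~Slowik. Heat kernel estimates and intrinsic metric for random walks with general speed measure under degenerate conductances. \emph{Electron. Commun. Probab.} 24, 2019.

\bibitem{BS21} P.~Bella and M.~Sch\"affner. Local boundedness and Harnack inequality for solutions of linear nonuniformly elliptic equations. \emph{Comm. Pure Appl. Math.} 74, 2021.

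\bibitem{BS22} P.~Bella and M.~Sch\"affner. Non-uniformly parabolic equations and applications to the random conductance model. \emph{Probab. Theory Related Fields} 182, 2022.

\bibitem{BDKY15} I.~Benjamini, H.~Duminil-Copin, G.~Kozma and A.~Yadin. Disorder, entropy and harmonic functions. \emph{Ann. Probab.} 43, 2015.

\bibitem{CD15} A.~Chiarini and J.-D.~Deuschel. Local central limit theorem for diffusions in a degenerate and unbounded random medium. \emph{Electron. J. Probab.} 20, 2015.

\bibitem{CD16} A.~Chiarini and J.-D.~Deuschel. Invariance principle for symmetric diffusions in a degenerate and unbounded stationary and ergodic random medium. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 52, 2016.

\bibitem{Cou90} T.~Coulhon. Dimension \`a l'infini d'un semi-groupe analytique. \emph{Bull. Sci. Math.} 114, 1990.

\bibitem{Dav87} E.~B.~Davies. Explicit constants for Gaussian upper bounds on heat kernels. \emph{Amer. J. Math.} 109, 1987.

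\bibitem{GT01} D.~Gilbarg and N.~S.~Trudinger. \emph{Elliptic Partial Differential Equations of Second Order}. Springer, 2001.

\bibitem{Gri97} A.~Grigor'yan. Gaussian upper bounds for the heat kernel on arbitrary manifolds. \emph{J. Differential Geom.} 45, 1997.

\bibitem{Gri09} A.~Grigor'yan. \emph{Heat Kernel and Analysis on Manifolds}. AMS/International Press, 2009.

\bibitem{Kre85} U.~Krengel. \emph{Ergodic Theorems}. De Gruyter, 1985.

\bibitem{MO16} J.-C.~Mourrat and F.~Otto. Anchored Nash inequalities and heat kernel bounds for static and dynamic degenerate environments. \emph{J. Funct. Anal.} 270, 2016.

\bibitem{PV81} G.~C.~Papanicolaou and S.~R.~S.~Varadhan. Boundary value problems with rapidly oscillating random coefficients. In \emph{Random Fields (Esztergom, 1979)}. North-Holland, 1981.

\bibitem{Stu96} K.-T.~Sturm. Analysis on local Dirichlet spaces III. The parabolic Harnack inequality. \emph{J. Math. Pures Appl.} 75, 1996.

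\bibitem{Tay21} P.~A.~Taylor. Off-diagonal heat kernel estimates for symmetric diffusions in a degenerate ergodic environment. arXiv:2105.06823, 2021.

\end{thebibliography}

\end{document}
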